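\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage[margin=.9in]{geometry}

\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\T}{{\mathcal{T}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Alternating links of Heegaard genus two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the prime non-split alternating links whose exteriors have a Heegaard splitting of genus two, by using flypes to put the hyperelliptic involution in a standard form. This yields the classification of alternating links with tunnel number one. It also proves the remaining case of a conjecture of Sakuma: every unknotting tunnel of a prime non-split alternating two-component link is isotopic to a crossing arc in every reduced alternating diagram.
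\end{abstract}
\maketitle

\section{Introduction}

A \emph{Heegaard splitting} of a link $L \subset S^3$ is a decomposition of its exterior $E(L)$ into two compression bodies along a closed surface. Our aim is to find the alternating links for which this surface can have genus two. A genus two compression body has at most two tori in its boundary, so such splittings are of three kinds.
\begin{enumerate}
\item One side is a handlebody and $L$ is a knot.
\item One side is a handlebody and $L$ has two components.
\item Neither side is a handlebody. Here $L$ has two, three or four components.
\end{enumerate}
In the first two cases there is an arc $t$ with endpoints on $L$ such that the exterior of $L \cup t$ is a handlebody. Such an arc is an \emph{unknotting tunnel}, and $L$ is said to have \emph{tunnel number one}.

Our main result, Theorem \ref{thm:main}, covers all three kinds. It says that a prime non-split alternating link has a genus two splitting exactly when it belongs to one of the three families of Definition \ref{def:basic}. These are the 2-bridge links, certain Montesinos links with three tangles, and certain unions of two Montesinos tangles.

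The problem goes back to a conjecture of Sakuma, recorded in \cite{Sh}. It states that a hyperbolic alternating knot or link with tunnel number one has an unknotting tunnel isotopic to a \emph{crossing arc}, that is, the vertical arc at a crossing of a reduced alternating diagram. Shimokawa \cite{Sh} classified these knots and links under the assumption that a tunnel lies in a region of the diagram. Lackenby \cite{La} removed this assumption for knots, using almost normal surfaces. Among two-component links, those with tunnel number one were determined in the composite case by Morimoto \cite{Mo}, and in the Montesinos case by Klimenko and Sakuma \cite{KS} and Nakagawa \cite{Na}. The tunnels of 2-bridge links were found by Adams and Reid \cite{AR} and Kuhn \cite{Ku}. To our knowledge the conjecture has remained open for general two-component links, and splittings of the third kind have not been classified for alternating links.

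From Theorem \ref{thm:main} we obtain the following two statements. The notation is explained in Section \ref{sec:basic}.

\begin{theorem}\label{thm:tunnel}
An alternating link with more than one component has tunnel number one if and only if it is the two-component unlink, a 2-bridge link, the connected sum of a Hopf link and a 2-bridge knot, or a Montesinos link $M(1/2, \beta_2/\alpha_2, \beta_3/\alpha_3)$ with $\alpha_2$ odd and $\alpha_3$ even.
\end{theorem}

\begin{theorem}\label{thm:sakuma}
Let $D$ be any reduced alternating diagram of a prime non-split two-component link $L$. Then every unknotting tunnel of $L$ is isotopic to a crossing arc of $D$. If $L$ is one of the Montesinos links of Theorem \ref{thm:tunnel}, then up to isotopy it has exactly one unknotting tunnel when $\alpha_3 > 2$, and exactly two when $\alpha_3 = 2$.
\end{theorem}

The method also gives a simple test for non-invertibility. An alternating knot of prime determinant whose reduced diagram contains a basic polyhedron is never invertible (Corollary \ref{cor:invert}).

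Our approach comes from Boyle's work on involutions of alternating links \cite{Bo}. He writes an involution as a composition of flypes, using the theorem of Menasco and Thistlethwaite \cite{MT}, and shows that the flypes can be taken to be nested or disjoint. This gives a normal form from which the quotient can be read. We apply the same strategy to the hyperelliptic involution of a genus two splitting. The new point is that one lift of this involution to the double branched cover acts trivially on homology, and this forces a very rigid normal form. We prove the normal form that we need directly.

Several other ingredients are borrowed. Quotients by the hyperelliptic involution were used to study tunnels by Morimoto, Sakuma and Yokota \cite{MSY}, and Adams \cite{Ad} used the fact that a tunnel of a two-component link lies on the axis. The action of a symmetry on the tree of a diagram appears in \cite{BS} and \cite{EQW}. The use of cuts and flows follows Greene \cite{Gr}.

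\subsection{Organization}
In Section \ref{sec:basic} we construct the basic splittings and describe the involution attached to a splitting. In Section \ref{sec:flype} we use flypes to find the normal form. Section \ref{sec:main} contains the classification and the proofs of Theorems \ref{thm:tunnel} and \ref{thm:sakuma}.

\section{Basic Splittings}\label{sec:basic}

In this section we describe the links that appear in the classification. We then extract an involution from an arbitrary genus two splitting.

Write $[r]$ for the rational tangle with fraction $r = \beta/\alpha$ in lowest terms, $\alpha > 0$, and write $+$ for the horizontal sum of tangles \cite{Co}. The two left ends of $[r]$ lie on the same string if and only if $\alpha$ is even. The double branched cover of $[r]$ is a solid torus. Its core projects to an arc joining the two strings, which we call the \emph{core arc}. The Montesinos link $M(r_1, \dots, r_n)$ is the numerator closure of $[r_1] + \dots + [r_n]$, where no $r_i$ is an integer. Integer twists can be passed from one tangle to the next. If exactly $j \geq 1$ of the denominators are even, then the link has $j$ components.

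\begin{definition}
For $r = \beta/\alpha$ with $\alpha \geq 2$, let $T(r) = [1/2] + [r]$. This tangle has two strings, and it has a closed component as well when $\alpha$ is even. The \emph{short string} is the left string of $[1/2]$. The other string, which passes through $[r]$, is the \emph{long string}.
\end{definition}

\begin{definition}\label{def:basic}
A link is \emph{basic} if it is one of the following.
\begin{enumerate}
\item[(A)] A 2-bridge link.
\item[(B)] A Montesinos link $M(1/2, r_2, r_3)$.
\item[(C)] A union of two tangles $T(r_1)$ and $T(r_2)$, glued by any homeomorphism of their boundaries for which the two long strings lie on different components.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:group}
The group of the exterior of $T(\beta/\alpha)$ is a free product $\langle m \rangle * A$, where $m$ is a meridian of the long string. Here $A \cong \Z$ if $\alpha$ is odd, and $A \cong \Z^2$ if $\alpha$ is even.
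\end{lemma}
\begin{proof}
The group of $[1/2]$ is free on meridians $x$ and $y$ of its left and right strings. These can be chosen so that the twice-punctured disk on its right side carries the subgroup $\langle y, xyx^{-1} \rangle$. The group of $[\beta/\alpha]$ is free on meridians $s$ and $m$ of its two strings. By van Kampen's theorem, the group of the sum is $\langle s, m, x \mid xux^{-1} = v \rangle$, where $u$ and $v$ are meridians at the two left ends of $[\beta/\alpha]$. Choose the names so that $u$ is conjugate to $s^{\pm 1}$.

Multiplying $x$ on both sides by suitable words in $s$ and $m$ gives a new generator $z$. In terms of $z$, the relation becomes $zsz^{-1} = m^{\pm 1}$ if $\alpha$ is odd, and $zsz^{-1} = s^{\pm 1}$ if $\alpha$ is even. In the second case the sign is positive, because meridians have infinite order in homology. So we may take $A = \langle z \rangle$ in the first case and $A = \langle s, z \rangle$ in the second.
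\end{proof}

\begin{proposition}\label{prop:exist}
Every non-split basic link has a genus two Heegaard splitting. If $r_2$ has odd denominator, then the core arc of $[r_3]$ is an unknotting tunnel for $M(1/2, r_2, r_3)$.
\end{proposition}
\begin{proof}
It is well known that 2-bridge links have tunnel number one. For the second claim, which is also known \cite{MSY, Sh}, observe that the exterior of the link and the core arc is homeomorphic to the exterior of $T(r_2)$. This manifold is irreducible, and its group is free by Lemma \ref{lem:group}. It is therefore a handlebody. The same argument applies with $r_2$ and $r_3$ exchanged.

There remain family (C) and the three-component links in family (B). In the latter case we view the link as the union of $T(r_2)$ and $[r_3]$. Two components cross the sphere between these tangles. We call a string of $[r_3]$ long if it is joined to the short string of $T(r_2)$, and short otherwise. The conclusion of Lemma \ref{lem:group} holds for $[r_3]$ with $A \cong \Z$. So in both cases $L$ is a union of two tangles, and the long string of each is joined to the short string of the other.

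Tube the sphere between the tangles along the two short strings. The result is a genus two surface $F \subset E(L)$. Each side $C$ of $F$ is obtained from one tangle exterior by gluing on $T^2 \times I$ along the annulus around the long string. Hence $\pi_1(C) \cong \Z^2 * A$. Moreover $C$ is irreducible, since $E(L)$ is irreducible and both sides of $F$ meet $\partial E(L)$.

It follows that $\partial C$ is compressible \cite[Theorem 7.1]{He}, and the compression must take place on $F$. Cutting along a compressing disk leaves irreducible pieces with group $\Z$ or $\Z^2$. These are solid tori or copies of $T^2 \times I$. Thus $C$ is a compression body with positive boundary $F$.
\end{proof}

From now on $Y$ denotes the double cover of $S^3$ branched along $L$, and $\tau$ denotes its covering involution. A \emph{strong inversion} of $L$ is an orientation-preserving involution of $(S^3, L)$ whose axis meets each component twice. It reverses the orientation of every component.

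If one side of a genus two splitting meets two components of $\partial E(L)$, then that side is a neighborhood of the two tori together with an arc joining them. We call this arc a \emph{tunnel of the splitting}. In particular, an unknotting tunnel of a two-component link is the tunnel of a splitting of the second kind.

\begin{lemma}\label{lem:inv}
Suppose that a link $L$ with $k$ components has a genus two Heegaard splitting. Then $L$ has a strong inversion $h$ with a lift $\rho \colon Y \to Y$ of order two such that the following hold.
\begin{enumerate}
\item $\rho$ acts trivially on $H_1(Y)$.
\item The fixed set of $\rho$ consists of $k$ circles. Each is the preimage of an arc of the axis of $h$, and the tunnels of the splitting are among these arcs.
\item Every Dehn surgery on $Y/\rho$ along the images of the circles over the tunnels gives a manifold with cyclic fundamental group. In particular $\pi_1(Y/\rho)$ is cyclic.
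\end{enumerate}
\end{lemma}
\begin{proof}
The Heegaard surface $F$ splits $S^3$ into handlebodies $H_1$ and $H_2$. Each $H_i$ is a neighborhood of two circles joined by an arc, where $L \cap H_i$ consists of none, one or both of the circles. In the last case the arc is the tunnel. Draw this graph in a plane, symmetrically about a line containing the arc. Rotation about the line is an involution of $H_i$ which is hyperelliptic on $F$. The hyperelliptic involution in genus two is unique up to isotopy, so the two rotations combine to give a strong inversion $h$ (see \cite{BH}).

The quotient $H_i/h$ is a ball. The axis appears in it as three arcs, which we call uprights. Each component of $L \cap H_i$ appears as a rung joining the middle upright to an outer one. The uprights and rungs form a forest which lies in a properly embedded disk.

The two lifts of $h$ are involutions, and their product is $\tau$. The link cuts the axis into $2k$ arcs. The preimage of each arc is a circle fixed by exactly one of the lifts, and we label the arc by that lift. Consecutive arcs have different labels.

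Consider a ball that contains a rung. Exactly two of its uprights meet a single rung, and each of these has differently labeled ends. The ends of the third upright have the same label. So of the six points of the axis on $F/h$, four have one label $\sigma$ and two have the other label $\rho$. If a ball contains two rungs, then the ends of its middle upright are labeled $\sigma$. The tunnel, which lies between the rungs, is then labeled $\rho$. This proves (2).

The manifold $Y/\sigma$ is the double cover of $S^3/h$ branched along the rungs and the arcs labeled $\rho$. This link meets each ball in a single arc lying in a disk, so it is the unknot. Hence $Y/\sigma \cong S^3$. By transfer, an involution with quotient $S^3$ acts as $-1$ on $H_1(Y)$. This applies to both $\sigma$ and $\tau$, and (1) follows.

Similarly $Y/\rho$ is branched along the rungs and the arcs labeled $\sigma$. This link meets each ball in two arcs lying in a disk, which form a rational tangle. The tunnel in that ball, if there is one, is the core arc. So $Y/\rho$ is a union of two solid tori, and the circles over the tunnels are cores of these. Any surgery on the cores again gives a union of two solid tori, which proves (3).
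\end{proof}

\begin{definition}\label{def:ordinary}
A fixed circle of $\rho$ is a \emph{tunnel circle} if it lies over a tunnel of the splitting, and is \emph{ordinary} otherwise.
\end{definition}

Counting components shows that there is exactly one ordinary circle if one side of the splitting is a handlebody. Otherwise there are exactly two.

\section{Flypes}\label{sec:flype}

Throughout this section $D$ is a reduced alternating diagram, with at least three crossings, of a prime non-split link $L$. By Menasco \cite{Me}, $D$ is connected and prime, and $L$ is hyperbolic unless it is a $(2,n)$ torus link. The Tait graph $G$ has a vertex for each black region and an edge for each crossing. It is 2-connected and has no loops.

We first recall the decomposition of $D$ due to Conway and to Bonahon and Siebenmann \cite{BS}. We phrase it in terms of Tait graphs, where it is Tutte's decomposition of a 2-connected graph. A \emph{bond} is a graph consisting of parallel edges between two vertices.

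\begin{theorem}[{\cite[Theorems 1 and 2]{QW}}]\label{thm:canonical}
There is a family of disjoint circles in the projection sphere, each meeting $D$ in four points, with the following properties. It is unique up to isotopy.
\begin{enumerate}
\item If the boundary circles of a complementary piece are shrunk to double points, then the Tait graph of the piece is a simple 3-connected graph, a cycle with at least three edges, or a bond with at least three edges.
\item No two cycles are adjacent, and no two bonds are adjacent.
\end{enumerate}
Consider a flype which has crossings both inside the rotated tangle and in the fixed part of the diagram. Its two defining circles can be isotoped into a single cycle or bond piece, and this piece contains the crossing that is moved.
\end{theorem}

\begin{definition}
The 3-connected pieces are called \emph{jewels}; they come from Conway's basic polyhedra. The other pieces are called \emph{bands}. Capping off the circles above and below the projection sphere gives the \emph{canonical spheres}. Let $\T$ be the tree with a node for each piece and an edge for each circle, and let $n(v)$ be the number of crossings in the piece $v$. For a crossing $e$, let $K_e \subset Y$ be the preimage of its crossing arc.
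\end{definition}

The sum of $n(v)$ and the valence of $v$ is at least three. In particular every leaf of $\T$ contains a crossing.

\begin{theorem}[{\cite[Main Theorem]{MT}}]\label{thm:mt}
Every orientation-preserving homeomorphism of $(S^3, L)$ is isotopic, through homeomorphisms of pairs, to a composition of flypes and flat homeomorphisms between reduced alternating diagrams of $L$.
\end{theorem}

Here a \emph{flat} homeomorphism carries the projection sphere and crossing balls of one diagram to those of the next. The following lemma is our version of the nesting of flypes in \cite{Bo}.

\begin{lemma}\label{lem:flype}
Let $f$ be an orientation-preserving homeomorphism of $(S^3, L)$. After an isotopy of pairs, $f$ permutes the canonical spheres and permutes the crossing balls of the jewels. Moreover there is a permutation $\pi$ of all the crossings with the following properties. It is compatible with the action of $f$ on $\T$, it agrees with $f$ on the crossings of jewels, and each lift $g$ of $f$ satisfies $g_*[K_e] = \pm [K_{\pi(e)}]$ in $H_1(Y)$.
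\end{lemma}
\begin{proof}
By Theorem \ref{thm:mt}, it suffices to prove the corresponding statement for a single flat homeomorphism or flype from one diagram to another. For a flat homeomorphism it follows from the uniqueness in Theorem \ref{thm:canonical}. If the rotated tangle or the fixed part of a flype has no crossings, then the flype is isotopic to a flat homeomorphism.

Any other flype can be placed in a band. It rotates a ball $Q$ rigidly, and it is the identity outside a slightly larger ball. The shell between the two balls lies in the band and contains only the moved crossing $e$. So the flype carries the canonical spheres to spheres over circles of the new diagram. These circles cut out pieces of the same types as before, so they are canonical. Crossing balls other than that of $e$ are carried to crossing balls, and $e$ is replaced by a new crossing $e'$ in the same band.

By sliding its endpoints along $L$, we can move the crossing arc of $e$ to an arc in $\partial Q$ joining the two left ends of the tangle. Likewise the crossing arc of $e'$ moves to an arc joining the two right ends. These two arcs are disjoint. They lift to disjoint essential curves on the torus over $\partial Q$, and such curves are homologous up to sign.
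\end{proof}

We next show that the classes $[K_e]$ remember the piece containing $e$.

\begin{lemma}\label{lem:homology}
The group $H_1(Y)$ is finite, and $2[K_e] \neq 0$ for every crossing $e$. If $e \neq e'$ and $[K_e] = \pm [K_{e'}]$, then $e$ and $e'$ lie in the same band.
\end{lemma}
\begin{proof}
Fix a base black region. For each black region $v$, let $x_v$ be the lift of the loop which passes down through $v$ and up through the base region. These classes generate $H_1(Y)$, with relations given by the Goeritz matrix (see \cite[Chapter 9]{Li} or \cite[Section 3]{Gr2}). Since $D$ is alternating, this matrix is the reduced Laplacian of $G$.

Suppose that $e$ joins $v$ and $w$. The loop passing down through $v$ and up through $w$ is the product of a meridian of the overstrand and a meridian of the understrand at $e$. Hence $[K_e] = \pm(x_v - x_w)$. Orient the edges of $G$, and let $\mathcal{C}$ and $\mathcal{F}$ be the lattices of integral cuts and flows in $\Z^{E(G)}$. They are orthogonal and have complementary ranks. The boundary map of $G$ then gives an isomorphism
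\[
\Z^{E(G)}/(\mathcal{C} \oplus \mathcal{F}) \cong H_1(Y), \qquad e \mapsto \pm[K_e].
\]
In particular $H_1(Y)$ is finite. Since $G$ has no loops and no cut edges, every nonzero vector in $\mathcal{C}$ or $\mathcal{F}$ has at least two nonzero entries.

Suppose that $2e = c + z$ with $c \in \mathcal{C}$ and $z \in \mathcal{F}$. Both $c$ and $z$ are nonzero, and $|c|^2 + |z|^2 = 4$. This forces $c = e \pm e'$ and $z = e \mp e'$ for some edge $e'$. So $\{e, e'\}$ is both a cycle and a cut. In a 2-connected graph with at least three edges this is impossible.

Now suppose that $e \pm e' = c + z$. Then $|c|^2 + |z|^2 = 2$, so one of $c$ and $z$ vanishes. Hence $\{e, e'\}$ is a cycle or a cut. A cycle $\{e, e'\}$ induces a cycle of length two in each piece along the path in $\T$ from $e$ to $e'$. All of these pieces are therefore bonds. No two bonds are adjacent, so the path is a single bond. The case of a cut is dual.
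\end{proof}

\begin{proposition}\label{prop:jewel}
Let $f$ be an orientation-preserving homeomorphism of $(S^3, L)$ which reverses each component of $L$. Suppose that some lift of $f$ acts trivially on $H_1(Y)$. Then $D$ has no jewels, and after an isotopy $f$ preserves each canonical sphere and each of its sides.
\end{proposition}
\begin{proof}
Isotope $f$ as in Lemma \ref{lem:flype}. Then $[K_e] = \pm[K_{\pi(e)}]$ for every $e$. By Lemma \ref{lem:homology}, $\pi$ preserves the set of crossings of each piece, and it fixes each crossing of a jewel. So $f$ fixes every leaf of $\T$, and therefore acts trivially on $\T$.

Suppose that there is a jewel. Then $f$ preserves each of its crossing balls and each of its boundary spheres. The arcs of $L$ running between these are the edges of the medial graph of a simple 3-connected plane graph. This medial graph has no loops or multiple edges. So $f$ preserves each of these arcs, together with its direction. This contradicts the assumption that $f$ reverses each component.
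\end{proof}

\begin{corollary}\label{cor:invert}
Let $K$ be a prime alternating knot whose determinant is a prime number. If a reduced alternating diagram of $K$ has a jewel, then $K$ is not invertible.
\end{corollary}
\begin{proof}
A lift of an inverting homeomorphism preserves the linking form on $H_1(Y) \cong \Z/p$, so it acts as $\pm 1$. Since $\tau$ acts as $-1$, one of the two lifts acts trivially. This contradicts Proposition \ref{prop:jewel}.
\end{proof}

For example, the corollary recovers the non-invertibility of $8_{17}$, $9_{32}$ and $9_{33}$, whose determinants are $37$, $59$ and $61$.

For the rest of the section we assume that $D$ has no jewels. If $\T$ is a path or a single node, then $D$ is a standard diagram of a 2-bridge link. So we also assume that $\T$ has a \emph{branch node}, meaning a node of valence at least three.

We recall the standard description of $Y$ in this situation (see \cite{BS}). The part of $Y$ over a band $v$ is $N_v = P_v \times S^1$, where $P_v$ is a sphere with one hole for each edge of $\T$ at $v$. The involution $\tau$ acts by a reflection on each factor. The curves $K_e$ for $e$ in $v$ are fibers. The pieces are glued along the \emph{canonical tori}, which lie over the canonical spheres, by affine maps commuting with $\tau$.

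\begin{definition}
A path in $\T$ which starts at a branch node, and whose interior nodes have valence two, is a \emph{leg} if it ends at a leaf. It is a \emph{connector} if it ends at another branch node.
\end{definition}

Excluding the branch nodes at its ends, the part of $Y$ over a leg is a solid torus. Over a connector it is $T^2 \times I$, or a single torus if there are no interior nodes.

Each canonical torus cuts $Y$ into two rational homology solid tori. Their rational longitudes are distinct, since $H_1(Y)$ is finite. To compute them, regard a band $v$ as a horizontal sum of tangles in which each crossing has fraction $1$. This gives coordinates for slopes on $\partial N_v$, in which the fiber has slope $\infty$. So the distance from a slope to the fiber is its denominator.

For $w$ adjacent to $v$, let $r(v,w)$ be the fraction of the tangle beyond $w$. This is the slope of the rational longitude of its double branched cover. Since $D$ alternates, Conway's rule for fractions \cite{Co} has no negative signs:
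\begin{equation}\label{eq:fraction}
r(v,w) = \Big( n(w) + \sum_{w' \neq v} r(w,w') \Big)^{-1} > 0,
\end{equation}
where $w'$ runs over the other neighbors of $w$.

In particular, a leg is a rational tangle whose fraction lies strictly between $0$ and $1$. We call its denominator $\alpha \geq 2$ the \emph{denominator of the leg}, and we call the leg odd or even according to the parity of $\alpha$. The core arc of a leg is isotopic to the crossing arc of any crossing in its leaf.

\begin{lemma}\label{lem:slope}
Consider a connector from $u$ to $u'$, and suppose that the fibers of $N_u$ and $N_{u'}$ have even distance across it. Let $B$ be the part of $Y$ beyond the connector, as seen from $u$. Then the rational longitude of $B$ has distance at least $3$ from the fiber of $N_u$.
\end{lemma}
\begin{proof}
Let $n_1, \dots, n_j \geq 1$ be the numbers of crossings in the interior nodes, in order from $u$. In the coordinates of $u$, the fiber of $N_{u'}$ and the longitude of $B$ have slopes
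\[
\cfrac{1}{n_1 + \cfrac{1}{\ddots + \cfrac{1}{n_j}}} \qquad \text{and} \qquad \lambda = \cfrac{1}{n_1 + \cfrac{1}{\ddots + \cfrac{1}{n_j + s}}}
\]
respectively, where $s > 0$ by \eqref{eq:fraction}. If $j = 0$ the first slope is $0$, and the two fibers have distance one. So $j \geq 1$, and $0 < \lambda < 1$.

It remains to exclude $\lambda = 1/2$. If $j \geq 2$, then $1/\lambda$ lies strictly between $n_1$ and $n_1 + 1$. If $j = 1$, then the fibers have distance $n_1$, so $n_1 \geq 2$ and $1/\lambda > 2$.
\end{proof}

We can now state the normal form.

\begin{proposition}\label{prop:normal}
Suppose that $L$ is hyperbolic, and that $h$ is a strong inversion with a lift $\rho$ which acts trivially on $H_1(Y)$. Then the fibers at the two ends of each connector have even distance. After conjugating $h$ by a homeomorphism of $(S^3, L)$ isotopic to the identity, the following hold.
\begin{enumerate}
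\item For each branch node $u$, the map $\rho$ rotates each fiber of $N_u$ by a half turn.
\item The fixed set of $\rho$ is the union of the cores of the solid tori over the even legs.
\end{enumerate}
\end{proposition}
\begin{proof}
By Proposition \ref{prop:jewel}, $h$ is isotopic to a homeomorphism $f$ which preserves each canonical sphere and its sides. Let $g$ be the lift of $f$ that is isotopic to $\rho$.

On a canonical torus $F$, the map $g$ preserves the orientation and preserves both rational longitudes up to sign. So it acts on $H_1(F)$ as $\pm 1$. The boundary tori of $N_v$ all carry the fiber class, which has infinite order in $H_1(N_v)$. Hence the sign is the same on all canonical tori. At a leaf, $g$ multiplies the class $[K_e]$ by this sign. Since $2[K_e] \neq 0$ in $H_1(Y)$, the sign is $+1$.

A mapping class of the four-punctured sphere with a lift that is trivial on $H_1(F)$ is induced by a translation of $F$ of order at most two. Write $x_F$ for the translation corresponding to $f$. It is determined by the way $f$ permutes the four punctures. If $x_F = 0$, then $f$ fixes a puncture and both sides of the sphere, so it preserves the orientation of a component of $L$. Therefore $x_F \neq 0$.

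For a node of valence two, $L$ meets the piece in four product arcs. So the translations on its two boundary tori agree. For a branch node $u$, the link meets the piece in two arcs for each consecutive pair of boundary spheres. There are at least three spheres and $f$ preserves each of them, so $f$ preserves each such pair of arcs. The two endpoints of a pair on $F$ differ by half of a fiber. Hence $x_F$ is translation by half of the fiber of $N_u$. It follows that the fibers at the two ends of a connector agree modulo two, which is the first claim.

Define an involution $\rho_0$ of $Y$ as follows. Over each branch node it is the half turn along the fibers. Over each connector it is the product of $x_F$ with the identity of $I$. Over each leg it is the map $(z,w) \mapsto (\pm z, \pm w)$ of $D^2 \times S^1$ which extends $x_F$. These definitions agree on the canonical tori. The map $\rho_0$ has fixed points only over those legs for which $x_F$ is half of a meridian. These are the even legs, and there it fixes exactly the core. Also $\rho_0$ acts trivially on the homology of each piece, and hence on $H_1(Y)$. It commutes with $\tau$, so it descends to an involution $h_0$ of $(S^3, L)$.

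We claim that $h$ and $h_0$ are homotopic on $S^3 - L$. Let $S$ be the sphere between a leg and its branch node, and let $H$ be the image of $\pi_1(S - L)$ in $\pi_1(S^3 - L)$. The restriction of $h_0 f$ to $S - L$ is isotopic to the identity. So $h_0 f$ induces an automorphism of $\pi_1(S^3 - L)$ which fixes $H$ pointwise.

Consider the quotient of $\pi_1(S^3 - L)$ by the squares of the meridians, which contains $\pi_1(Y)$ with index two. The image of $H$ in this quotient contains an element representing the core $K_e$ of the leg, together with a meridian which conjugates that element to its inverse. Since $2[K_e] \neq 0$, the group $H$ is not abelian. It is thus a non-elementary Kleinian group, and its centralizer in $\mathrm{PSL}_2(\mathbb{C})$ is trivial. By Mostow--Prasad rigidity our automorphism is conjugation by an element of $\mathrm{PSL}_2(\mathbb{C})$. So it is the identity, which proves the claim.

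Both $h$ and $h_0$ have fixed points. By the orbifold theorem \cite{BP}, each is an isometry of some complete hyperbolic metric on $S^3 - L$. Rigidity gives an isometry between the two metrics which is homotopic to the identity. It conjugates $h$ to $h_0$, because homotopic isometries are equal. It is isotopic to the identity by Waldhausen \cite{Wa}, and it extends equivariantly over $L$. After this conjugation $\rho$ is either $\rho_0$ or $\tau\rho_0$. The second of these acts as $-1 \neq 1$ on $H_1(Y)$, so $\rho = \rho_0$.
\end{proof}

\section{A Classification of Genus Two Links}\label{sec:main}

We now combine the involution of Section \ref{sec:basic} with the normal form of Section \ref{sec:flype}.

\begin{theorem}\label{thm:main}
Let $L$ be a prime non-split link with a reduced alternating diagram $D$.
\begin{enumerate}
\item $L$ has a genus two Heegaard splitting if and only if it is basic.
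\item Suppose that $L$ has two components and is not a 2-bridge link, and let $t$ be an unknotting tunnel. Then $D$ has no jewels and exactly one branch node, and this node has exactly three legs. The arc $t$ is isotopic to the core arc of an even leg. Of the other two legs, one is odd and the other has denominator $2$.
\end{enumerate}
\end{theorem}

We give an example and deduce the theorems of the introduction before turning to the proof.

\begin{example}
The alternating pretzel link $M(1/2, 1/3, 1/2, 1/3)$ is a union of two copies of $T(1/3)$. Its components are two trefoils, each containing one long string. So it belongs to family (C) and has a genus two splitting. It does not have tunnel number one, because its branch node has four legs. It is therefore a hyperbolic link whose genus two splittings all separate the two components. Kobayashi \cite{Ko} gave a composite link with this property.

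The mutant $M(1/2, 1/2, 1/3, 1/3)$ has both long strings on one component, which is a connected sum of two trefoils. This link has no genus two splitting. Otherwise, filling in the other component would give a composite knot with a two-generator group, contrary to \cite{No}.
\end{example}

\begin{proof}[Proof of Theorem \ref{thm:tunnel}]
The group of a link with tunnel number one has two generators, so our link has two components. If it is split, then by Grushko's theorem both components have cyclic groups, and it is the unlink. By Morimoto \cite{Mo}, a composite link has tunnel number one if and only if it is the connected sum of a Hopf link and a 2-bridge knot. The prime non-split case follows from Theorem \ref{thm:main}(2) and Proposition \ref{prop:exist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sakuma}]
Suppose first that $L$ is a 2-bridge link. Then $D$ is a standard diagram up to flypes, by Theorem \ref{thm:mt}. So some circle divides $D$ into two rational tangles whose core arcs are crossing arcs. These two core arcs are the upper and lower tunnels. By \cite{AR, Ku} there are no other unknotting tunnels.

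Otherwise Theorem \ref{thm:main}(2) shows that every unknotting tunnel is the core arc of a leg, and hence is isotopic to a crossing arc of $D$. The denominators of the three legs are invariants of the Montesinos link \cite{BS}, so they are $2$, $\alpha_2$ and $\alpha_3$. If $\alpha_3 > 2$, then only the leg with denominator $\alpha_3$ satisfies the conditions of Theorem \ref{thm:main}(2). Its core arc is a tunnel by Proposition \ref{prop:exist}. If $\alpha_3 = 2$, then the core arcs of both even legs are tunnels. They are not isotopic, because by Lemma \ref{lem:homology} their lifts are not homologous up to sign.
\end{proof}

We now set up the proof of Theorem \ref{thm:main}. Suppose that $L$ has $k$ components, has a genus two splitting, and is not a 2-bridge link. Then $L$ is hyperbolic. Let $h$ and $\rho$ be given by Lemma \ref{lem:inv}. By Proposition \ref{prop:jewel} the diagram $D$ has no jewels, and so $\T$ has a branch node.

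After an isotopy of the splitting, $\rho$ has the form given by Proposition \ref{prop:normal}. Thus there are exactly $k$ even legs, and their cores are the fixed circles of $\rho$. Each tunnel of the splitting is the core arc of an even leg.

\begin{definition}
A leg is \emph{removable} if it has denominator $2$ and its core is an ordinary circle in the sense of Definition \ref{def:ordinary}.
\end{definition}

\begin{lemma}\label{lem:two}
At each branch node, all but at most two of the incident legs and connectors are removable legs.
\end{lemma}
\begin{proof}
Let $u$ be a branch node of valence $d$, and let $\varphi$ be the class of its fiber. The quotient $N_u/\rho$ is again $P_u \times S^1$, now with fiber $\varphi/2$. Form a manifold $Z$ from $Y/\rho$ by surgery on those tunnel circles which lie in legs at $u$. Choose each new meridian to have distance two from the fiber. By Lemma \ref{lem:inv}, $\pi_1(Z)$ is cyclic.

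Let $Z_1, \dots, Z_d$ be the closures of the components of $Z - N_u/\rho$. Let $q_1, \dots, q_d$ be the corresponding boundary curves of a section $P_u$. Put $A_j = H_1(Z_j)/\langle \varphi/2 \rangle$, and let $m_j$ be the order of $q_j$ in $A_j$, which may be infinite. We claim that $m_j \geq 2$ unless $Z_j$ comes from a removable leg.

Suppose first that $Z_j$ comes from a leg with denominator $\alpha$. If $\alpha$ is odd, then $\rho$ acts freely over the leg and $m_j = \alpha$. If $\alpha$ is even and the core is ordinary, then the meridian of the quotient is half of the original meridian, and $m_j = \alpha/2$. If the core is a tunnel circle, then $m_j = 2$ by construction. This proves the claim for legs.

Now suppose that $Z_j = B/\rho$, where $B$ is the part of $Y$ beyond a connector. Let $\lambda$ be the primitive rational longitude in $\Lambda = H_1(\partial B)$. The lattice $\Lambda' = H_1(\partial Z_j)$ is generated by $\Lambda$ and $\varphi/2$. The group $H_1(B;\Q)$ is carried by $\partial B$, so $\rho$ acts trivially on it, and by transfer $H_1(Z_j;\Q) \cong H_1(B;\Q)$. Hence the kernel of $\Lambda' \to H_1(Z_j)$ lies in $\Lambda' \cap \Q\lambda$. This last group is generated by $\lambda$ or by $\lambda/2$, because $2\Lambda' \subset \Lambda$.

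The quotient $\Lambda'/\langle \varphi/2 \rangle = \Lambda/\langle \varphi \rangle$ is infinite cyclic, generated by $q_j$. In it $\lambda$ equals $\pm\delta q_j$, where $\delta$ is the distance between $\lambda$ and $\varphi$. By Proposition \ref{prop:normal} and Lemma \ref{lem:slope}, we have $\delta \geq 3$. So $m_j \geq \delta/2 > 1$, and the claim is proved.

Suppose that at least three of the $m_j$ are at least $2$. Then
\[
\Delta = \langle q_1, \dots, q_d \mid q_1^{m_1}, \dots, q_d^{m_d},\ q_1 \cdots q_d \rangle
\]
is the orbifold group of a sphere with at least three cone points or punctures. It is not cyclic, and each $q_j$ has order exactly $m_j$ in it. So $\Delta$ embeds in the group obtained from it by amalgamating each $A_j$ along $\langle q_j \rangle$. By van Kampen's theorem this amalgam is a quotient of the cyclic group $\pi_1(Z)$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
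Basic links have genus two splittings by Proposition \ref{prop:exist}. For the remaining statements we may assume that $L$ is not a 2-bridge link, and we use the setup above. By Lemma \ref{lem:two}, a branch node of valence $d$ has at least $d - 2 \geq 1$ removable legs. The number of removable legs is at most the number of ordinary circles.

In the situation of (2) there is only one ordinary circle. So there is a single branch node, it has three legs, and one of them is removable. Exactly two of the legs are even, and the second even leg has the tunnel as its core arc. This proves (2).

In general there are at most two ordinary circles. This leaves three possibilities for $\T$:
\begin{enumerate}
\item[(i)] one branch node with three legs, at least one of them removable;
\item[(ii)] one branch node with four legs, two of them removable;
\item[(iii)] two branch nodes of valence three, each with one removable leg.
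\end{enumerate}
In case (i), $L$ belongs to family (B).

In cases (ii) and (iii) there is a sphere with one removable leg and one other leg on each side. It expresses $L$ as a union of tangles $T(r_1)$ and $T(r_2)$, in which the removable legs are the two copies of $[1/2]$. Let $\alpha_i$ be the denominator of $r_i$, and let $j$ be the number of even $\alpha_i$. Then $L$ has $k = 2 + j$ components, and $j$ of them are closed components of the two tangles. So exactly two components cross the sphere, and each contains one string of each tangle.

If the long strings lie on different components, then $L$ belongs to family (C). If some $\alpha_i$ equals $2$, then we may exchange the roles of the two rational summands of $T(r_i)$. This exchanges its long and short strings, so again $L$ belongs to family (C).

It remains to rule out the case where $\alpha_1, \alpha_2 > 2$ and the long strings lie on one component $L_1$. Let $L_0$ be the component formed by the short strings. Deleting $L_0$ leaves the connected sum of the denominator closures of $[r_1]$ and $[r_2]$. These are 2-bridge links with determinants $\alpha_1$ and $\alpha_2$.

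Both ordinary circles lie in the removable legs, so neither side of the splitting is a handlebody. Moreover, the core arc of $[r_i]$ is a tunnel of the splitting whenever $\alpha_i$ is even. This tunnel joins $L_1$ to the closed component of $T(r_i)$. We consider the three values of $j$.

If $j = 2$, then the two tunnels lie on opposite sides of the Heegaard surface. But both of them end on $L_1$, which is impossible.

If $j = 1$, then $L_0$ is the only component on its side. Filling it in turns that side into a handlebody, so $L - L_0$ has tunnel number one. But $L - L_0$ is the connected sum of a nontrivial knot and a 2-bridge link other than the Hopf link. This contradicts Morimoto's theorem \cite{Mo}.

If $j = 0$, then $L_0$ is again alone on its side. Filling it in shows that the group of $L_1$ has two generators. But $L_1$ is a composite knot, and Norwood \cite{No} proved that two-generator knots are prime.

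So this case does not occur, and $L$ is basic.
\end{proof}

\end{document}
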